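\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\wW}{\widetilde W}
\newcommand{\wZ}{\widetilde Z}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Sharp and time-uniform error estimates for the upwind scheme for the aggregation equation with pointy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
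Delarue, Lagouti\`ere and Vauchelet proved that the upwind scheme for the aggregation equation has order $1/2$ in the quadratic Wasserstein distance, and that the estimate is uniform in time if the potential is both radial and strongly convex. We determine the order in the Wasserstein distance of every finite exponent $p$. It is $1/2$ if $p\le2$ or in dimension one, and it is exactly $\frac14+\frac1{2p}$ otherwise. We also show that either hypothesis of the time-uniform estimate can be removed, but not both. For radial convex potentials, such as $|x|$, the bound is independent of the potential. For strongly convex potentials of at most exponential growth, no radial symmetry is needed.
\end{abstract}

\section{Introduction}

We study the error made by the upwind scheme on the aggregation equation
\begin{equation}\label{eq}
\pa_t\rho=\operatorname{div}\big((\nabla W*\rho)\rho\big),\qquad t>0,\quad x\in\RR^d,\qquad \rho(0)=\rho^{ini}.
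\end{equation}
This equation models granular media, swarming and chemotaxis, see \cite{CDFLS,DLV} and the references therein. When the interaction potential $W$ has a corner at the origin, Dirac masses form in finite time, so solutions are sought among probability measures. They have been constructed as gradient flows in \cite{CDFLS} and by characteristics in \cite{CJLV}. Throughout the paper we assume:
\begin{itemize}
\item[{\bf (A0)}] $W$ is even and $W(0)=0$;
\item[{\bf (A1)}] $W-\frac\lambda2|\cdot|^2$ is convex, for some $\lambda\in\RR$;
\item[{\bf (A2)}] $W$ is of class $C^1$ away from the origin.
\end{itemize}
We use the following conditions only when we say so:
\begin{itemize}
\item[{\bf (A3)}] $w_\infty:=\sup|\nabla W|<\infty$;
\item[{\bf (A4)}] $|\nabla W|\le A(1+W)$ for some constant $A$.
\end{itemize}
Condition (A3) implies $\lambda\le0$. Condition (A4) will replace it when $\lambda>0$. It allows exponential growth. For convex $W$ it follows from the doubling condition $W(2x)\le C(1+W(x))$, so it holds for all convex polynomials.

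Finite volume schemes that remain convergent after blow-up were introduced in \cite{JV,CJLV}. The reference error estimate is due to Delarue, Lagouti\`ere and Vauchelet \cite[Theorem 2.2]{DLV}. Let $d_p$ be the Wasserstein distance of exponent $p$. Under (A3), they bound the error of the upwind scheme in $d_2$ by $Ce^{|\lambda|(1+\dt)t}(\sqrt{t\dx}+\dx)$. If $W$ is radial, $\lambda>0$ and $\rho^{ini}$ has compact support, they bound it by $C(\sqrt{\dx}+\dx)$ for all times. They leave the non-radial case open, because the numerical support may then grow and destroy the CFL condition \cite[Remark 3.4]{DLV}. Later works prove convergence for related schemes \cite{Fab,CFS,HST}. For the vanishing viscosity limit, Lagouti\`ere, Santambrogio and Tran Tien \cite{LST} obtain the order $1/2$ on bounded time intervals, as well as rates for steady states. We know of no improvement of the two estimates of \cite{DLV}.

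For the \emph{linear} continuity equation with a one-sided Lipschitz velocity, the order is $1/2$ in every $d_p$ \cite{DLVlin}, and one could expect the same for \eqref{eq}. We prove that this is true in dimension one and false in higher dimension, where the exact order for $p>2$ is $\frac14+\frac1{2p}$. Next, we prove a time-uniform estimate in $d_2$ for every radial convex potential. Its constant is absolute, and the data need not have compact support if $W$ is Lipschitz. It covers the model case $W(x)=|x|$, for which the bound of \cite{DLV} grows like $\sqrt t$. Finally, we answer the question on non-radial strongly convex potentials. Under (A4) the support of the unmodified scheme stays bounded and the estimates are uniform in time. Without any growth condition the support may leave every ball.

We represent the scheme by a Markov chain, an idea of \cite{DL,DLVlin} whose nonlinear version is described in \cite[Remark 4.2]{DLV}. The symmetrization argument for $p=2$ is that of \cite{CJLV,DLV}, and the special role of dimension one for $p\ne2$ is classical, see \cite{LT}. The new tools are a recursion on the moments of the error, a comparison with the flow of a more pointy potential, and a Lyapunov function for the support that is built from partial minimizations.

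Section \ref{sec:main} contains the statements and Section \ref{sec:num} the basic properties of the scheme. The upper bounds are proved in Section \ref{sec:order}. The lower bounds and counterexamples are in Section \ref{sec:opt}.

\section{Notations and main results}\label{sec:main}

\subsection{Notations}

We write $B(x,R)$ and $B_\infty(x,R)$ for the closed balls of the Euclidean and maximum norms, $(e_i)$ for the canonical basis, and $a^\pm=\max(\pm a,0)$. The set of probability measures with finite second moment is $\mathcal P_2(\RR^d)$. For $1\le p<\infty$, $d_p(\mu,\nu)$ is the infimum of $\|X-Y\|_p=(\EE|X-Y|^p)^{1/p}$ over random variables with laws $\mu$ and $\nu$. If $f$ is $1$-Lipschitz and belongs to $L^p(\mu)$, then
\begin{equation}\label{test}
\big|\,\|f\|_{L^p(\mu)}-\|f\|_{L^p(\nu)}\big|\le d_p(\mu,\nu).
\end{equation}
On random variables, a prime denotes an independent copy of the whole family under consideration, and $\EE'$ is the expectation with respect to this copy. If $G$ changes sign when the two copies are exchanged, then $2\EE\langle Y,G\rangle=\EE\langle Y-Y',G\rangle$. We call this \emph{symmetrization}.

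We set $\nabla W(0):=0$. Since $0$ is a subgradient at the origin of any even convex function,
\begin{equation}\label{mono}
\langle\nabla W(x)-\nabla W(y),x-y\rangle\ge\lambda|x-y|^2,\qquad x,y\in\RR^d.
\end{equation}

\subsection{The exact flow}

Let $\widehat a_\rho(t,x)=-\int\nabla W(x-y)\rho(t,dy)$. We rely on the following result.

\begin{theorem}[\cite{CJLV}; see {\cite[Theorem 2.1]{DLV}}]\label{exist}
Assume (A3) and let $\rho^{ini}\in\mathcal P_2(\RR^d)$. The equation $\pa_t\rho+\operatorname{div}(\widehat a_\rho\rho)=0$ has a unique distributional solution $\rho\in C([0,\infty);\mathcal P_2(\RR^d))$ with $\rho(0)=\rho^{ini}$. It is the image of $\rho^{ini}$ under a flow satisfying $Z_\rho(t,x)=x+\int_0^t\widehat a_\rho(s,Z_\rho(s,x))\,ds$ for $\rho^{ini}$-a.e.\ $x$.
\end{theorem}

Let $Z(0)$ have law $\rho^{ini}$ and set $Z(t)=Z_\rho(t,Z(0))$. Then $Z(t)$ has law $\rho(t)$ and
\begin{equation}\label{flow}
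\dot Z=-\EE'\,\nabla W(Z-Z').
\end{equation}
The center of mass $M=\EE Z(t)$ is constant. If $\lambda\ge0$, then $|Z-Z'|$ is non-increasing by \eqref{mono}.

If $\lambda\ge0$ and the support of $\rho^{ini}$ has diameter at most $D<\infty$, then (A3) is not needed. Indeed, the truncation
\begin{equation}\label{trunc}
W^{(L)}(x)=\min_y\big(W(y)+L|x-y|\big)
\end{equation}
is convex, satisfies (A0), (A2) and (A3), and equals $W$ on any given ball when $L$ is large. Its flow then solves \eqref{flow} for $W$ and stays in $B(M,D)$. This gives the only solution whose support is bounded on bounded time intervals, and it is the one we consider.

\subsection{Main results}

The grid has steps $\dx_1,\dots,\dx_d$, nodes $x_J=(J_1\dx_1,\dots,J_d\dx_d)$, $J\in\ZZ^d$, and half-open cells $C_J$ centered at the nodes. We put $t^n=n\dt$, $\dx=\max_i\dx_i$, and we let
\[
h=\Big(\sum_i\dx_i^2\Big)^{1/2}
\]
be the diameter of a cell. The scheme of \cite{DLV} starts from $\rho^0_J=\rho^{ini}(C_J)$ and reads
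\begin{equation}\label{scheme}
\rho^{n+1}_J=\rho^n_J+\sum_{i=1}^d\frac{\dt}{\dx_i}\Big(a^n_i(x_{J-e_i})^+\rho^n_{J-e_i}+a^n_i(x_{J+e_i})^-\rho^n_{J+e_i}-|a^n_i(x_J)|\rho^n_J\Big),
\end{equation}
where $\rho^n_{\dx}=\sum_J\rho^n_J\delta_{x_J}$ and $a^n(x)=-\int\nabla W(x-y)\rho^n_{\dx}(dy)$. Given a velocity bound $w$, our CFL condition is
\begin{equation}\label{CFL}
w\,\dt\,\Big(\sum_i\dx_i^{-2}\Big)^{1/2}\le1 .
\end{equation}
It is weaker than the condition $w\sum_i\dt/\dx_i<1/2$ of \cite{DLV}, and it implies $w\dt\le h$. Finally, let
\[
\kappa=\kappa(p,d)=\begin{cases}\frac12&\text{if $d=1$ or $p\le2$,}\\[1mm] \frac14+\frac1{2p}&\text{if $d\ge2$ and $p>2$.}\end{cases}
\]

\begin{theorem}\label{TH}
Let $1\le p<\infty$. The constant $C_p$ below depends only on $p$.

\smallskip
(i) Assume (A3), $\rho^{ini}\in\mathcal P_2(\RR^d)$, and \eqref{CFL} with $w=w_\infty$. Then, for all $n$,
\[
d_p(\rho(t^n),\rho^n_{\dx})\le C_p\,e^{|\lambda|t^n}\,h^{\kappa}\,(wt^n+h)^{1-\kappa}.
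\]

(ii) Let $W$ be radial and convex. Assume either that (A3) holds, $\rho^{ini}\in\mathcal P_2(\RR^d)$ and $w=w_\infty$, or that $\rho^{ini}$ is supported in $B_\infty(M,R)$ and $w=\sup_{B_\infty(0,2R+\dx)}|\nabla W|$. Under \eqref{CFL},
\[
\sup_{n\ge0}d_2(\rho(t^n),\rho^n_{\dx})\le5\sqrt{\overline D\,h}+\frac h2,\qquad\text{where }\ \overline D=\iint|x-y|\,\rho^{ini}(dx)\rho^{ini}(dy).
\]

(iii) Let $\lambda>0$, and let $W$ satisfy (A4) or be radial. For every $D>0$ there are $R_*,h_0>0$, depending only on $W$ and $D$, with the following property. Suppose that the support of $\rho^{ini}$ has diameter at most $D$, that $h\le h_0$, and that \eqref{CFL} holds with $w=\sup_{B(0,2R_*)}|\nabla W|$. Then, for all $n$, $\rho^n_{\dx}$ is a probability measure supported in $B(M,R_*)$, and
\[
d_p(\rho(t^n),\rho^n_{\dx})\le C_p\,h^{\kappa}\,\big(w\min(t^n,1/\lambda)+h\big)^{1-\kappa}.
\]
\end{theorem}

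To state the lower bounds, take $\dx_1=\dots=\dx_d$ and $\dt=r\dx$, with $r\in(0,d^{-1/2}]$ fixed. Let $N=\lfloor1/\dt\rfloor$ and $\mathcal E_p=d_p(\rho(t^N),\rho^N_{\dx})$. Let $\mathcal C$ be the class of convex potentials in $C^1(\RR^d)$ that satisfy (A0) and $|\nabla W|\le1$.

\begin{theorem}\label{OPT}
The exponent $\kappa$ in Theorem \ref{TH} (i) is optimal for all $p$ and $d$. More precisely:

(a) There are a radial $W\in\mathcal C$ and a datum with two atoms such that $\mathcal E_1\ge c\sqrt{\dx}$ for some $c>0$ and all small $\dx$.

(b) Let $d\ge2$ and $p>2$. There is $c>0$ such that, for every small $\dx$, some $W\in\mathcal C$ and some datum with three atoms in a fixed ball give $\mathcal E_p\ge c\,\dx^{\kappa}$.

(c) Let $d\ge2$, and let $\varphi$ be a positive function tending to $0$ at $0$. There are a single $W\in\mathcal C$ and a single datum, with finite moments of all orders, such that for every $p>2$
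\[
\limsup_{\dx\to0}\frac{\mathcal E_p}{\varphi(\dx)\,\dx^{\kappa}}=+\infty .
\]
\end{theorem}

For a convex potential that is neither radial nor strongly convex, the error can be unbounded in time (Proposition \ref{both}). Condition (A4) cannot be deleted from (iii) (Proposition \ref{growth}). It is however no restriction in practice. Any $W$ with $\lambda>0$ may be replaced by $\frac\lambda2|\cdot|^2+(W-\frac\lambda2|\cdot|^2)^{(L)}$, which satisfies (A0)--(A2) and (A4) and has the same exact solution for large $L$.

Theorem \ref{OPT} concerns the class of potentials as a whole. We do not determine the order in $d_p$, for $p>2$ and $d\ge2$, for a particular potential such as $|x|$.

\section{Numerical approximation}\label{sec:num}

\begin{lemma}\label{chain}
Let $N\in\NN$. Assume \eqref{CFL}, and that $|\nabla W(x-y)|\le w$ for all $n<N$ and all $x,y$ in the support of $\rho^n_{\dx}$. Then $\rho^0_{\dx},\dots,\rho^N_{\dx}$ are the laws of random variables $X^0,\dots,X^N$ with the following properties. If $\Delta X^n=X^{n+1}-X^n$ and $\mathcal F_n=\sigma(Z(0),X^0,\dots,X^n)$, then
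\begin{gather}
|X^0-Z(0)|\le h/2,\qquad|\Delta X^n|\le h,\qquad\EE[\Delta X^n\,|\,\mathcal F_n]=\dt\,a^n(X^n),\label{ch1}\\
\EE[(\Delta X^n_i)^2\,|\,\mathcal F_n]=\dt\,\dx_i\,|a^n_i(X^n)|,\qquad\EE[|\Delta X^n|^2\,|\,\mathcal F_n]\le wh\dt.\label{ch2}
\end{gather}
Moreover $\EE X^n$ does not depend on $n$.
\end{lemma}

\begin{proof}
Let $X^0=x_J$ when $Z(0)\in C_J$. Suppose that $X^n$ has law $\rho^n_{\dx}$, so that $|a^n(X^n)|\le w$. Conditionally on $\mathcal F_n$, let $\Delta X^n=\pm\dx_ie_i$ with probability $a^n_i(X^n)^\pm\dt/\dx_i$, and $\Delta X^n=0$ otherwise. These probabilities add up to at most $1$, by \eqref{CFL} and the Cauchy--Schwarz inequality. By \eqref{scheme}, $X^{n+1}$ has law $\rho^{n+1}_{\dx}$. Formulas \eqref{ch1}--\eqref{ch2} follow from the construction, and $\EE a^n(X^n)=0$ because $\nabla W$ is odd.
\end{proof}

\begin{lemma}\label{slab}
In the setting of Lemma \ref{chain}, assume that $W$ is convex and even in the variable $x_i$. Then
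\begin{equation}\label{sign}
x_i\,\pa_iW(x)\ge0\ \text{ for all }x,\qquad\zeta_i\,\pa_iW(\zeta)\ge\dx_i|\pa_iW(\zeta)|\ \text{ for every node }\zeta.
\end{equation}
A slab $\{b_1\le x_i\le b_2\}$ that contains the support of $\rho^0_{\dx}$ (resp.\ $\rho^{ini}$) contains that of $\rho^n_{\dx}$, $n\le N$ (resp.\ $\rho(t)$, $t\ge0$).
\end{lemma}

\begin{proof}
The function $\pa_iW$ is odd and non-decreasing in $x_i$, which gives \eqref{sign}. Hence $a^n_i\le0$ at the points of the support of $\rho^n_{\dx}$ where $x_i$ is maximal, and $a^n_i\ge0$ where it is minimal. For the exact solution, let $\phi=\operatorname{dist}(\cdot,[b_1,b_2])^2$. Since $\phi$ is convex, symmetrization and \eqref{sign} give $\frac d{dt}\EE\phi(Z_i)\le0$.
\end{proof}

\section{Order of convergence}\label{sec:order}

\subsection{Preliminaries}

The first lemma allows us to test \eqref{mono} against a vector other than $x-y$.

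\begin{lemma}\label{robust}
If $|\nabla W(\zeta)|\le w$, $|\nabla W(z)|\le w$ and $\lambda|y|\le4w$, then
\[
\langle y,\nabla W(\zeta)-\nabla W(z)\rangle\ge\lambda|y|^2-10w\,|y-(\zeta-z)|.
\]
\end{lemma}

\begin{proof}
The function $\phi(s)=\operatorname{sign}(\lambda)\min(|\lambda|s^2,4ws)$ is $8w$-Lipschitz on $[0,\infty)$. Let $G=\nabla W(\zeta)-\nabla W(z)$. By \eqref{mono} and $|G|\le2w$, we have $\langle\zeta-z,G\rangle\ge\phi(|\zeta-z|)$. Therefore $\langle y,G\rangle\ge\phi(|y|)-10w|y-(\zeta-z)|$. Finally, $\phi(|y|)\ge\lambda|y|^2$ because $\lambda|y|\le4w$.
\end{proof}

The second lemma bounds the total force exerted over all times. The use of a monotone geometric quantity is in the spirit of the length estimate of \cite{MP} for descent curves.

\begin{lemma}\label{length}
If $W$ is radial, convex and Lipschitz, then $\int_0^\infty\EE|\nabla W(Z-Z')|\,dt\le3\overline D$.
\end{lemma}

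\begin{proof}
Let $Z^1,Z^2,Z^3$ be independent copies of $Z$. Put $r_{ij}=|Z^i-Z^j|$, $f_{ij}=|\nabla W(Z^i-Z^j)|$, and $n_{ij}=(Z^i-Z^j)/r_{ij}$, with $n_{ij}=0$ if $r_{ij}=0$. For $\{i,j,k\}=\{1,2,3\}$, let $c_{ij}=\langle n_{ik},n_{ij}\rangle+\langle n_{jk},n_{ji}\rangle$. By \eqref{flow} and exchangeability, for a.e.\ $t$,
\[
-\frac d{dt}\EE r_{12}=2\EE\big[f_{13}\langle n_{12},n_{13}\rangle\big]=\EE[f_{13}c_{13}]=\frac13\,\EE\sum_{i<j}f_{ij}c_{ij}.
\]
We have $c_{ij}=\langle n_{ik}-n_{jk},n_{ij}\rangle\ge0$, by \eqref{mono} applied to the Euclidean norm. Suppose that $r_{ij}>0$ is the largest of the three distances. Then both terms of $c_{ij}$ are non-negative, and
\[
r_{ij}=r_{ik}\langle n_{ik},n_{ij}\rangle+r_{jk}\langle n_{jk},n_{ji}\rangle\le r_{ij}c_{ij},
\]
so $c_{ij}\ge1$. Also $f_{ij}\ge f_{12}$, since $|\nabla W|$ is a non-decreasing function of the distance. Hence $-\frac d{dt}\EE r_{12}\ge\frac13\EE f_{12}$, and we integrate in time.
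\end{proof}

\subsection{Proof of Theorem \ref{TH} (i)}

Part (i) is case (a) of the next proposition.

\begin{proposition}\label{moments}
Let $N\in\NN$. Assume \eqref{CFL} and one of the following.

(a) Condition (A3) holds and $w=w_\infty$. We then set $\ell=wt^N+h$.

(b) We have $\lambda>0$, the measures $\rho(t)$, $t\le t^N$, and $\rho^n_{\dx}$, $n<N$, are supported in one ball of radius $R_*\ge h$, and $w=\sup_{B(0,2R_*)}|\nabla W|$. We then set $\ell=w\min(t^N,1/\lambda)+h$.

\noindent Then $\|X^N-Z(t^N)\|_p\le C_p\,e^{\lambda^-t^N}h^\kappa\ell^{1-\kappa}$.
\end{proposition}

\begin{proof}
Let $\bar y=\EE[X^0-Z(0)]$ and $Y^n=X^n-Z(t^n)-\bar y$. The variables $Y^n$ are bounded and centered, $|\bar y|\le h/2$ and $|Y^0|\le h$. Fix $n<N$ and an integer $k\ge1$. For $s\in[0,\dt]$, set
\[
Y_s=X^n+s\,a^n(X^n)-Z(t^n+s)-\bar y,\qquad\zeta=X^n-X'^n,\qquad z=(Z-Z')(t^n+s),
\]
and $G=\nabla W(\zeta)-\nabla W(z)$. Then $Y_0=Y^n$, $\EE Y_s=0$, $|Y_s-Y^n|\le2h$ and $\dot Y_s=-\EE'G$.

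Lemma \ref{robust} applies to $y=Y_s$ and to $y=Y_s-Y'_s$. In case (a) this is because $\lambda\le0$. In case (b) it is because $|Y_s|\le4R_*$ and $w\ge2\lambda R_*$.

\step{1st step.} We show that
\begin{equation}\label{ode}
\frac d{ds}\EE|Y_s|^{2k}\le-2k\lambda\,\EE|Y_s|^{2k}+C_k\,w\,\sigma_n\,\EE|Y_s|^{2k-2},
\end{equation}
where $\sigma_n=h$ if $k=1$ or $d=1$, and $\sigma_n=h+\EE|Y^n|$ otherwise.

If $k=1$ or $d=1$, we can write $|Y_s|^{2k-2}Y_s-|Y'_s|^{2k-2}Y'_s=c\,(Y_s-Y'_s)$ with a random scalar $0\le c\le(2k-1)(|Y_s|^{2k-2}+|Y'_s|^{2k-2})$. By symmetrization, the left-hand side of \eqref{ode} equals $-k\EE[c\langle Y_s-Y'_s,G\rangle]$. We have $|Y_s-Y'_s-(\zeta-z)|\le2h$, and $\EE[c|Y_s-Y'_s|^2]=2\EE|Y_s|^{2k}$ because $Y_s$ is centered. So Lemma \ref{robust} gives \eqref{ode}.

In the other cases we do not symmetrize. The left-hand side of \eqref{ode} is $-2k\EE[|Y_s|^{2k-2}\EE'\langle Y_s,G\rangle]$, and
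\[
Y_s-(\zeta-z)=s\,a^n(X^n)+Y'^n+Z'(t^n)-Z'(t^n+s).
\]
Lemma \ref{robust} yields $\EE'\langle Y_s,G\rangle\ge\lambda|Y_s|^2-10w(\EE|Y^n|+2h)$, and \eqref{ode} follows.

\step{2nd step.} We have $Y^{n+1}=Y_{\dt}+\xi$, where $\xi=\Delta X^n-\dt\,a^n(X^n)$. The variable $Y_{\dt}$ is $\mathcal F_n$-measurable, $\EE[\xi|\mathcal F_n]=0$, $\EE[|\xi|^2|\mathcal F_n]\le wh\dt$ and $|\xi|\le2h$. By Taylor's formula,
\[
\EE|Y^{n+1}|^{2k}\le\EE|Y_{\dt}|^{2k}+C_kwh\dt\,\big(\EE|Y_{\dt}|^{2k-2}+h^{2k-2}\big).
\]
Put $m^n_k=e^{-2k\lambda^-t^n}\EE|Y^n|^{2k}$, $m_k=\max_{n\le N}m^n_k$, $\sigma=\max_{n\le N}e^{-\lambda^-t^n}\sigma_n$ and $q=e^{-2\lambda^+\dt}$. Integrating \eqref{ode} and using $|Y_s|\le|Y^n|+2h$, we get
\[
m^{n+1}_k\le q\,m^n_k+C_kw\dt\,\sigma\,(m_{k-1}+h^{2k-2}).
\]
Now $w\dt\sum_{j<N}q^j\le\ell$, since $\dt/(1-q)\le\dt+1/(2\lambda)$ when $\lambda>0$. Therefore
\begin{equation}\label{rec}
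m_k\le h^{2k}+C_k\,\ell\,\sigma\,(m_{k-1}+h^{2k-2}),\qquad m_0=1.
\end{equation}

\step{3rd step.} Recall that $h\le\ell$. With $\sigma=h$, \eqref{rec} gives $m_1\le Ch\ell$ in every dimension, and $m_k\le C_k(h\ell)^k$ if $d=1$. This settles the cases $p\le2$ and $d=1$.

If $d\ge2$ and $k\ge2$, the bound on $m_1$ gives $\sigma\le C\sqrt{h\ell}$. By induction, $m_k\le C_kh^{(k+1)/2}\ell^{(3k-1)/2}$, which is the claim for $p=2k$. As $\kappa$ is an affine function of $1/p$ for $p\ge2$, H\"older's inequality gives the remaining exponents.
\end{proof}

\begin{remark}
The proof uses only $w\dt\le h$, \eqref{ch1} and the inequality in \eqref{ch2}. These also hold for the semi-Lagrangian scheme on triangular meshes of \cite[Section 5]{DLV}, with $h=2\dx^2/\hbar$, where $\dx$ is the longest edge, $\hbar$ the smallest height, and $w_\infty\dt\le\hbar$. So (i) is valid for that scheme too.
\end{remark}

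\subsection{Proof of Theorem \ref{TH} (ii)}

Write $W(x)=\mathcal W(|x|)$. In the case of compact support, continue $\mathcal W$ affinely beyond $\sqrt d\,(2R+\dx)$. The new potential satisfies (A3) with $w_\infty=w$. By Lemma \ref{slab}, its exact and numerical solutions are those of $W$. We may thus assume (A3).

The numerical velocity need not be integrable in time: for $W(x)=|x|$, two neighbouring nodes can exchange mass forever. We therefore compare both solutions with a third one. Let
\[
\wW(x)=\mathcal W(|x|+h)-\mathcal W(h).
\]
This potential is radial, convex, and satisfies (A0)--(A3). Let $\wZ$ be its flow with $\wZ(0)=Z(0)$, and let $F(t)=\EE|\nabla\wW(\wZ(t)-\wZ'(t))|$. By Lemma \ref{length}, $\int_0^\infty F\le3\overline D$.

\step{1st step.} Set $Q(\zeta,z)=\langle\zeta-z,\nabla W(\zeta)-\nabla\wW(z)\rangle$. We claim that, for all $z$,
\begin{align}
-Q(\zeta,z)&\le h|\nabla\wW(z)|&&\text{for all }\zeta\in\RR^d,\label{Q1}\\
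\sum_i\dx_i|\pa_iW(\zeta)|-Q(\zeta,z)&\le h|\nabla\wW(z)|&&\text{for every node }\zeta.\label{Q2}
\end{align}
For $z=0$, both follow from \eqref{sign}. For $z\ne0$, let $f=|\nabla W(\zeta)|$ and $g=|\nabla\wW(z)|=\mathcal W'(|z|+h)$. By convexity of $\mathcal W$, $(f-g)(|\zeta|-|z|-h)\ge0$. With the Cauchy--Schwarz inequality, this gives
\[
Q(\zeta,z)\ge(f-g)(|\zeta|-|z|)\ge h(f-g).
\]
Both claims follow, since $0\le\sum_i\dx_i|\pa_iW(\zeta)|\le hf$.

\step{2nd step.} By symmetrization and \eqref{Q1},
\[
\frac d{dt}\EE|Z-\wZ|^2=-\EE Q(Z-Z',\wZ-\wZ')\le hF.
\]
Hence $\EE|Z(t)-\wZ(t)|^2\le3h\overline D$ for all $t$.

\step{3rd step.} Let $u_n=\EE|X^n-\wZ(t^n)|^2$ and $a=a^n(X^n)$. By Lemma \ref{chain},
\[
u_{n+1}=\EE|X^n-\wZ(t^{n+1})|^2+2\dt\,\EE\langle X^n-\wZ(t^{n+1}),a\rangle+\dt\,\EE\sum_i\dx_i|a_i|.
\]
Differentiating $s\mapsto\EE|X^n-\wZ(s)|^2$, we rewrite this as
\[
u_{n+1}-u_n=\int_{t^n}^{t^{n+1}}\EE\Big[2\big\langle X^n-\wZ(s),a-\tfrac{d}{ds}\wZ(s)\big\rangle+\sum_i\dx_i|a_i|+2\big\langle\wZ(s)-\wZ(t^{n+1}),a\big\rangle\Big]ds.
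\]
Let $\zeta=X^n-X'^n$, which is a node. By symmetrization, the first term has expectation $-\EE Q(\zeta,\wZ(s)-\wZ'(s))$. The second has expectation at most $\EE\sum_i\dx_i|\pa_iW(\zeta)|$. By \eqref{Q2}, the two together contribute at most $h\int_{t^n}^{t^{n+1}}F$. The third contributes at most $2w\dt\int_{t^n}^{t^{n+1}}F\le2h\int_{t^n}^{t^{n+1}}F$.

Summing over $n$, we find $u_n\le h^2/4+9h\overline D$. With the 2nd step,
\[
\|X^n-Z(t^n)\|_2\le h/2+(3+\sqrt3)\sqrt{h\overline D},
\]
which proves (ii).\qed

\subsection{Proof of Theorem \ref{TH} (iii)}

By Proposition \ref{moments} (b), it suffices to confine the support. If $W$ is radial, Lemma \ref{slab} does this by induction on $n$, with $h_0=1$ and $R_*=\sqrt d\,(D+1)$. We now assume (A4).

The support spreads by an inexact coordinate descent for the function $W*\rho(t)$. A step may increase this function slightly, and we must prevent the accumulation of infinitely many such steps. For quadratic $W$ this is closely related to the perceptron cycling theorem \cite{BL,Harks}, which we do not use.

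\step{1st step: variation in time.} Let $w_0=\sup_{B(0,D)}|\nabla W|$. The variable $Z(t+\tau)-Z(t)$ is centered, so symmetrization and \eqref{mono} give $\|Z(t+\tau)-Z(t)\|_2\le e^{-\lambda t}w_0\tau$. Subdividing the time intervals, we obtain
\[
\sum_n\EE|Z(t^{n+1})-Z(t^n)|\le w_0/\lambda.
\]
Let $V^n=1+W*\rho(t^n)$. This function is $\lambda$-convex, and it is $C^1$ outside $B(M,D)$. By (A4), $\log(1+W)$ is $A$-Lipschitz. So, for all $x$ and all $y_1,y_2,y_3\in B(M,D)$,
\[
|W(x-y_1)-W(x-y_2)|\le Ae^{2AD}|y_1-y_2|\,\big(1+W(x-y_3)\big).
\]
Take $y_1=Z(t^{n+1})$, $y_2=Z(t^n)$, $y_3=Z'(t^n)$ and average. This gives numbers $\gamma_n\ge0$ with
\begin{equation}\label{var}
V^{n+1}\le(1+\gamma_n)V^n,\qquad\sum_n\gamma_n\le\Gamma:=Ae^{2AD}w_0/\lambda.
\end{equation}

\step{2nd step: the Lyapunov function.} Set
\[
\Lambda_0=2+\max_{B(0,2D+4)}W,\qquad\Lambda_n=\Lambda_0\prod_{j<n}(1+\gamma_j),\qquad R_*=\sqrt{2e^\Gamma\Lambda_0/\lambda}\ge2D+4.
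\]
This fixes $w$. Let $\omega$ be a continuous non-decreasing modulus of continuity of $\nabla W$ on $\{1\le|x|\le2R_*\}$. With $C_2$ from Proposition \ref{moments}, put
\[
\beta(h)=\omega(h^{1/4})+2wC_2^2(w/\lambda+1)\sqrt h.
\]
Let $\eta_d=\min(1,\lambda/2)$. Choose successively $\eta_{d-1}>\dots>\eta_1>0$, each small compared with the previous one, and set $\eta_0=0$. Then choose $h_0\le1$ small. We can do this so that
\begin{equation}\label{eta}
\omega\big(\sqrt{2\eta_k/\lambda}+h\big)+\beta(h)<\sqrt{2\lambda(\eta_{k+1}-\eta_k)},\qquad0\le k<d,\quad h\le h_0.
\end{equation}
For $I\subset\{1,\dots,d\}$, let $\RR^I$ be the span of $(e_i)_{i\in I}$, and define
\[
V^n_I(x)=\min_{x+\RR^I}V^n,\qquad\Phi^n(x)=\max_I\big(V^n_I(x)+\eta_{|I|}\big).
\]
We have $V^n\le\Phi^n\le V^n+1$, so $\Phi^n\le\Lambda_0$ on $B(M,D+4)$. By Jensen's inequality $V^n(x)\ge\frac\lambda2|x-M|^2$, so $\{\Phi^n\le\Lambda_n\}\subset B(M,R_*)$. Finally, $\Phi^{n+1}\le(1+\gamma_n)\Phi^n$ by \eqref{var}.

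\step{3rd step: induction.} We prove that $\Phi^n\le\Lambda_n$ on the support of $\rho^n_{\dx}$. This is clear for $n=0$. Assume that it holds up to rank $n$, and drop the index $n$ from $V$ and $\Phi$.

A node of the support of $\rho^{n+1}_{\dx}$ either lies in the support of $\rho^n_{\dx}$, or has the form $\hat x=x+s\dx_ie_i$ with $x$ in that support, $s=\pm1$ and $s\,a^n_i(x)>0$. It is enough to show that
\[
\Phi(\hat x)\le\max(\Lambda_0,\Phi(x)).
\]
We may assume $|\hat x-M|>D+4$, so that $|x-M|>D+3$. Proposition \ref{moments} (b) applies with $N=n$. Splitting according to whether $|X^n-Z(t^n)|\le h^{1/4}$, and using Chebyshev's inequality, we get
\begin{equation}\label{vel}
|a^n(x)+\nabla V(x)|\le\EE\big|\nabla W(x-X^n)-\nabla W(x-Z(t^n))\big|\le\beta(h).
\end{equation}

Let $I$ achieve the maximum in $\Phi(\hat x)$, and let $k=|I|$. We show that $V_I(\hat x)\le V_I(x)$, which implies $\Phi(\hat x)\le\Phi(x)$. If $i\in I$, the two values are equal. Suppose $i\notin I$, and let $y$ minimize $V$ on $\hat x+\RR^I$.

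Comparing $I$ with the empty set gives $\frac\lambda2|\hat x-y|^2\le V(\hat x)-V(y)\le\eta_k$. Hence $|\hat x-y|\le\sqrt{2\eta_k/\lambda}\le1$. In particular $V$ is differentiable at $y$, $\pa_jV(y)=0$ for $j\in I$, and
\begin{equation}\label{sc}
V(u)\ge V(y)+\langle\nabla V(y),u-y\rangle+\tfrac\lambda2|u-y|^2,\qquad u\in\RR^d.
\end{equation}
Now compare $I$ with $I\cup\{i\}$, and use \eqref{sc} on $\hat x+\RR^{I\cup\{i\}}$:
\[
\eta_{k+1}-\eta_k\le V(y)-V_{I\cup\{i\}}(\hat x)\le\frac{|\pa_iV(y)|^2}{2\lambda}.
\]
Together with \eqref{vel} and \eqref{eta}, this gives
\[
|\pa_iV(y)+a^n_i(x)|\le\omega(|x-y|)+\beta(h)<|\pa_iV(y)|.
\]
So $\pa_iV(y)$ and $a^n_i(x)$ have opposite signs, that is, $s\,\pa_iV(y)<0$. Using \eqref{sc} on $x+\RR^I$, we conclude that
\[
V_I(x)\ge V(y)-s\dx_i\,\pa_iV(y)\ge V(y)=V_I(\hat x).
\]
This completes the proof of Theorem \ref{TH}.\qed

\section{Optimality}\label{sec:opt}

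In this section all the space steps are equal, and we write $\delta=\dx$. Dirac masses always carry a subscript. Let $g$ be the even convex function with $g(0)=0$ and $g'(s)=\min((s-1)^+,1)$ for $s\ge0$.

\subsection{Proof of Theorem \ref{OPT}}

Part (a) is the usual binomial example, as in \cite{DLVlin}. Take $W(x)=g(r|x|)/r$ and $\rho^{ini}=\frac12(\delta_{-3e_1/r}+\delta_{3e_1/r})$. Up to time $t^N$, each half of the numerical solution stays in a segment of length $N\delta\le1/r$, at distance at least $2/r$ from the other half. So each half moves towards the origin with speed $1/2$, like the exact atoms. The number $B$ of jumps is binomial with parameters $N$ and $r/2$. Apply \eqref{test} to the distance to the support of $\rho(t^N)$. This gives $\mathcal E_1\ge\delta(\EE|B-\EE B|-\frac12)$, which is at least $c\sqrt\delta$ by the central limit theorem.

For (b) and (c) we may assume $d=2$, by taking planar data and potentials that do not depend on the other variables. The idea is as follows. Numerical diffusion spreads a heavy atom vertically over a width $\sqrt\delta$. A thin wedge in the potential converts this into a horizontal displacement $\delta^{1/4}$ of a light atom, whose mass can be as large as $\sqrt\delta$.

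For $0<\eps\le1/2$, set
\[
W_\eps(x)=\frac{\eps^2}2\big(g(v+u)+g(v-u)\big),\qquad u=\frac{x_1}\eps,\quad v=\frac{x_2}{\eps^2}.
\]
This potential belongs to $\mathcal C$ and is even in each variable, so \eqref{sign} holds for $i=1,2$. Direct differentiation gives:
\begin{align}
&\nabla W_\eps=0&&\text{if }|u|+|v|\le1,\label{P1}\\
&\nabla W_\eps=\operatorname{sign}(x_2)\,e_2&&\text{if }|x_1|\le1\le|x_2|,\label{P2}\\
&|\pa_2W_\eps|\ge1/4&&\text{if }|u|\le1,\ |v|\ge3/2,\label{P3}\\
&|\pa_1W_\eps|=\tfrac\eps2\,g'(|u|+|v|)&&\text{if }1/2\le|u|\le1,\ |v|\le3/2.\label{P4}
\end{align}
Let $H=2/r+2$.

\begin{lemma}\label{lower}
Let $m\in(0,1/4]$, $\alpha\in(0,1]$ and $P>2$. There are $c>0$ and, for all small $\delta$, positive numbers $\eps=\eps(\delta)$ and $\mu=\mu(\delta)$, tending to $0$ with $\delta$, such that $\mathcal E_p\ge c\,\delta^\kappa$ for $2<p\le P$ whenever the following two conditions hold.
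\begin{itemize}
\item $W=\sum_{j\ge0}\alpha_jW_{\eps_j}$, with $\alpha_j\ge0$, $\sum_j\alpha_j=1$ and $1/2\ge\eps_0\ge\eps_1\ge\dots>0$. For some $k$, we have $\alpha_k=\alpha$, $\eps_k=\eps$ and $\sum_{j>k}\alpha_j\le\delta$.
\item $\rho^{ini}=m\big((1-\mu)\delta_{(0,L)}+\mu\delta_{(\eps,L)}\big)+\nu\in\mathcal P_2(\RR^2)$, with $L\in\delta\ZZ$. The measure $\nu\ge0$ is supported in $\{0\le x_1\le1/2,\ |x_2-L|\ge H\}$, and $\nu(\{x_2<L\})\ge3/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c_0=2^{-19}$ and $K_0=2^8(c_0m\alpha)^{-1/2}$. Let $\eps$ be the least positive multiple of $\delta$ with $\eps^2\ge K_0\sqrt\delta$, and define $\sigma$, $K$, $\mu$, $\theta$ by
\[
\sigma=\eps^2=K\sqrt\delta,\qquad\mu=\frac{\sqrt\delta}{64K},\qquad\theta=\frac1{32K}.
\]
Throughout, $\delta$ is small in terms of $m$, $\alpha$ and $P$ only. In particular $K_0\le K\le2K_0$.

\step{1st step: reduction to the cluster.} Call \emph{cluster} the mass that starts at height $L$. By Lemma \ref{slab}, both solutions stay in $\{0\le x_1\le1\}$. Vertical displacements up to time $t^N$ are at most $1/r$, so the cluster stays at vertical distance at least $1$ from the rest. By \eqref{P2}, the rest acts on it as a constant drift $-\beta e_2$, where
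\[
\beta=\nu(\{x_2<L\})-\nu(\{x_2>L\})\in[1/2,1-m].
\]
By \eqref{P1}, $|\nabla W|\le\delta$ on the diamond $\Omega=\{|x_1|/\eps+|x_2|/\sigma\le1\}$. In the exact solution, the difference $z$ of the two atoms solves $\dot z=-m\nabla W(z)$, so it stays in $\Omega$ by \eqref{sign}. At time $t^N$ the light atom therefore has abscissa at least $\eps-\delta$.

From now on, $X=X^n$ denotes the chain conditioned to start in the cluster. We write
\[
z=X-X',\qquad U=X_1/\eps,\qquad u=z_1/\eps,\qquad v=z_2/\sigma.
\]
The velocity is $a^n(X)=-\beta e_2-m\EE'\nabla W(z)$, and its second component lies in $[-1,0]$. As in Lemmas \ref{chain} and \ref{slab}, we have $0\le U\le1$ and $\EE U=\mu$ at all times.

\step{2nd step: vertical spreading.} Let $\xi=X_2-\EE X_2$ and $S^n_l=\EE\xi^l$. The increment $\Delta\xi$ satisfies
\[
|\Delta\xi|\le\delta,\qquad\EE[\Delta\xi\,|\,X]=-m\dt\,\EE'\pa_2W(z),\qquad\EE[(\Delta\xi)^2\,|\,X]\le\delta\dt .
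\]
Moreover $\EE(\Delta\xi)^2=\beta\dt(\delta-\beta\dt)\ge\delta\dt/8$, since $r\le2^{-1/2}$. Symmetrization gives
\begin{equation}\label{S2}
S^{n+1}_2=S^n_2-m\dt\,\EE[z_2\pa_2W(z)]+\EE(\Delta\xi)^2,
\end{equation}
so $S^n_2\le\delta$ for $n\le N$. Next we use the inequalities $(a+b)^4\le a^4+4a^3b+8a^2b^2+3b^4$ and $a^2+ab+b^2\ge(a-b)^2/4$. They give, in the same way,
\[
S^{n+1}_4\le S^n_4-\tfrac m2\dt\,\EE[z_2^3\pa_2W(z)]+9\delta^2\dt .
\]
Hence
\begin{equation}\label{S4}
S^n_4\le9\delta^2,\qquad m\sum_{n<N}\dt\,\EE[z_2^3\pa_2W(z)]\le18\delta^2.
\end{equation}
Distinguishing the cases $|v|\ge1/2$ and $|v|<1/2$, we see that
\[
z_2\pa_2W(z)\le\frac4{\sigma^2}z_2^3\pa_2W(z)+\frac\sigma2\big(\mathbf 1_{|u|>1/2}+\delta\big).
\]
Since $\PP(|u|>1/2)\le2\PP(U>1/2)\le4\mu$, it follows that
\[
m\sum_{n<N}\dt\,\EE[z_2\pa_2W(z)]\le\frac{72\delta}{K^2}+\frac\delta{128}+\frac{\sigma\delta}8\le\frac\delta{32}.
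\]
By \eqref{S2}, $S^n_2\ge\delta/32$ when $1/2\le t^n\le1$. For such $n$ and any $y\in\RR$, \eqref{S4} then gives $\EE(X_2-y)^4\le2^{17}(\EE(X_2-y)^2)^2$. The Paley--Zygmund inequality yields
\begin{equation}\label{PZ}
\PP\big(|X_2-y|\ge\sqrt\delta/8\big)\ge c_0,\qquad y\in\RR,\quad1/2\le t^n\le1.
\end{equation}
Finally, \eqref{P3} gives $z_2^3\pa_2W(z)\ge\alpha\sigma^3/2$ when $|v|\ge3/2$. By \eqref{S4},
\begin{equation}\label{tail}
\sum_{n<N}\dt\,\PP(|v|\ge3/2)\le\frac{36\delta^2}{m\alpha\sigma^3}=\frac{2304\,\mu}{m\alpha K^2}\le\frac{c_0\mu}{24}.
\end{equation}

\step{3rd step: horizontal contraction.} Let $Q^n=\EE U^2$, so that $Q^0=\mu$. By Lemma \ref{chain} and symmetrization,
\[
\eps^2(Q^{n+1}-Q^n)\le-m\dt\,\EE\big[z_1\pa_1W(z)-\delta|\pa_1W(z)|\big].
\]
The integrand is non-negative by \eqref{sign}. Consider the event
\[
G^n=\{U\ge1-\theta,\ U'\le\theta,\ 4\theta\le|v|\le3/2\}.
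\]
On it, $z_1-\delta\ge\eps/2$, and $\pa_1W(z)\ge\alpha\eps\theta$ by \eqref{P4}. Thus
\begin{equation}\label{Qn}
Q^{n+1}\le Q^n-\tfrac12m\alpha\theta\,\dt\,\PP(G^n).
\end{equation}

We claim that $Q^N\le(1-\gamma)\mu$, with $\gamma=c_0m\alpha\theta/48$. Since $\gamma\le\theta/2$, we may assume $Q^N\ge(1-\theta/2)\mu$. Then, for all $n\le N$,
\[
\theta\,\EE[U\mathbf 1_{U<1-\theta}]\le\EE[U(1-U)]=\mu-Q^n\le\theta\mu/2,
\]
so $\PP(U\ge1-\theta)\ge\mu/2$. Also $\PP(U'>\theta)\le\mu/\theta\le c_0/2$, and $4\theta\sigma=\sqrt\delta/8$. Apply \eqref{PZ} to $X'$ with $y=X_2$. For $t^n\ge1/2$ we obtain
\[
\PP(G^n)\ge c_0\mu/4-\PP(|v|\ge3/2).
\]
The steps $n<N$ with $t^n\ge1/2$ have total duration at least $1/3$. By \eqref{tail}, $\sum_{n<N}\dt\,\PP(G^n)\ge c_0\mu/24$, and \eqref{Qn} proves the claim.

\step{4th step: conclusion.} The function $f(x)=\min\{|x_1|,(1+1/r-|x_2-L|)^+\}$ is $1$-Lipschitz. For both solutions it equals $x_1$ on the cluster and vanishes on the rest. Since $\EE U^p\le Q^N$ at time $t^N$, \eqref{test} gives
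\[
\mathcal E_p\ge(m\mu)^{1/p}\big(\eps-\delta-\eps(1-\gamma)^{1/p}\big)\ge(m\mu)^{1/p}\Big(\frac{\gamma\eps}p-\delta\Big).
\]
Here $\gamma$ and $\mu/\sqrt\delta$ are bounded below and $\eps\ge\delta^{1/4}$. The lemma follows.
\end{proof}

For (b), take $m=1/4$, $\alpha=1$, $W=W_\eps$, $\nu=\frac34\delta_0$ and $L\in\delta\ZZ\cap[H,H+1]$.

For (c), start from $q_0=2$ and $\eps_0=1/2$. For $k\ge1$, apply Lemma \ref{lower} with $m_k=2^{-k-2}$, $\alpha_k=2^{-k}/q_{k-1}$ and $P=k+2$, and call $c_k$ the resulting constant. Choose an integer $q_k>q_{k-1}$ so large that the lemma applies to $\delta=1/q_k$, that $\eps_k:=\eps(1/q_k)\le\eps_{k-1}$, and that $k\varphi(1/q_k)\le c_k$. Put $\mu_k=\mu(1/q_k)$, $L_k=k\lceil H\rceil$ and $\alpha_0=1-\sum_{k\ge1}\alpha_k$. Define
\[
W=\sum_{k\ge0}\alpha_kW_{\eps_k},\qquad\rho^{ini}=\frac34\delta_0+\sum_{k\ge1}m_k\big((1-\mu_k)\delta_{(0,L_k)}+\mu_k\delta_{(\eps_k,L_k)}\big).
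\]
The series of gradients converges uniformly, so $W\in\mathcal C$. We have $\sum_{j>k}\alpha_j\le1/q_k$. For $\delta=1/q_k$ and $2<p\le k+2$, the lemma gives $\mathcal E_p\ge k\varphi(\delta)\delta^\kappa$. This proves (c).\qed

\subsection{The hypotheses of the time-uniform estimates}

We first show that convexity alone does not give a time-uniform bound. The same example shows that the growth $\sqrt{t^n}$ in Theorem \ref{TH} (i) is optimal for $\lambda=0$ and $p=2$.

\begin{proposition}\label{both}
Let $d=2$, $W(x)=\psi(x_1+x_2)$ with $\psi(s)=\sqrt{1+s^2}-1$, and $\rho^{ini}=\frac12(\delta_0+\delta_{e_1})$. If $1/\delta$ is an odd integer and \eqref{CFL} holds with $w=w_\infty$, then
\[
\sqrt2\,d_2(\rho(t^n),\rho^n_{\dx})\ge\delta\sqrt{t^n/6}-1.
\]
\end{proposition}

\begin{proof}
Let $S=X^n_1+X^n_2\in\delta\ZZ$. Both components of $a^n(X^n)$ equal $b(S)$, where $b(s)=-\EE\psi'(s-S)$. By induction $S\in[0,1]$, since $b(0)\ge0\ge b(1)$. Moreover $\EE S=1/2$, $|S-1/2|\ge\delta/2$, and $\psi''\ge1/3$ on $[-1,1]$. Hence
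\[
2\EE|b(S)|\ge\EE|b(S)-b(S')|\ge\tfrac13\EE|S-S'|\ge\tfrac13\EE|S-\tfrac12|\ge\delta/6.
\]
The sequence $X^n_1-X^n_2$ is a martingale. Its increments have variance $2\dt\,\delta\,\EE|b(S)|\ge\dt\,\delta^2/6$. Along exact trajectories, $x_1-x_2$ stays equal to $0$ or $1$. We conclude by \eqref{test}.
\end{proof}

Next we show that, without a growth condition, no choice of $R_*$ works in Theorem \ref{TH} (iii). The statement concerns the support, on which the CFL condition rests. We do not claim that the scheme diverges.

\begin{proposition}\label{growth}
Let $d=3$ and $\rho^{ini}=\frac12(\delta_{e_3}+\delta_{-e_3})$. There is $W\in C^1(\RR^3)$, satisfying (A0) and (A1) with $\lambda>0$, with the following property. Let $R_*\ge2$, $w=\sup_{B(0,2R_*)}|\nabla W|$, and $\dt=r\delta$ with $r$ fixed and $\sqrt3\,wr<1$. For all small $\delta$, the numerical support leaves $B(0,R_*)$ by time $1/2$.
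\end{proposition}

\begin{proof}
\step{1st step: the potential.} The function $W_0(x)=\frac12|x|^2-\frac12x_3(x_1+x_2)$ is strongly convex. Its solution is $\frac12(\delta_{y(t)}+\delta_{-y(t)})$, with $|y|\le1$ and
\[
y_1(t)=y_2(t)=q(t):=2^{-1/2}e^{-t}\sinh(t/\sqrt2).
\]
On $[0,1/2]$, $q$ is increasing and $q\le1/6$. Fix disjoint closed intervals $T_0,T_1,\dots$ of positive length in $[0,1/2]$, in increasing order.

Let $(i_j,k_j)=(1,2)$ for odd $j$ and $(2,1)$ for even $j$. Define a staircase by $p_0=e_3$, $p_1=p_0+\frac25e_2$, and $p_{j+1}=p_j+e_{i_j}$ for $j\ge1$. Put
\[
K_j^\pm=\{x\pm y(t):x\in[p_j,p_{j+1}],\ t\in T_j\}.
\]
For $j\ge1$, let $b_j$ be the $k_j$-th coordinate of $p_j$, so that $b_j\ge2/5$ and $b_j\to\infty$. Choose $\theta_j$ with $\max_{T_{j-1}}q<\theta_j<\min_{T_j}q$, and set
\[
\ell_j(z)=z_{k_j}-b_j-\theta_j-\tau_jz_{i_j}.
\]
If $\tau_j=0$, then $\ell_j$ is positive on $K_j^+$. It is negative on $K_l^\pm$ for $l<j$, on $-K_l^\pm$ for $l\le j$, on $\{\pm2y(t):t\le1/2\}$, and on $B(0,b_j)$. These sets are compact, so we can fix $\tau_j>0$ keeping all these signs. Let
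\[
W(z)=W_0(z)+\sum_{j\ge1}A_j\Big((\ell_j(z)^+)^2+(\ell_j(-z)^+)^2\Big),\qquad A_j>0.
\]
The sum is locally finite, so $W$ is $C^1$, strongly convex and satisfies (A0). The exact solution on $[0,1/2]$ is unchanged.

On $T_j\times[p_j,p_{j+1}]$, the terms of index larger than $j$ do not contribute to $\widehat a_\rho$. For $j=0$, the component $i_0=2$ of $\widehat a_\rho$ there is $1/2-x_2\ge1/10$. For $j\ge1$, the $j$-th term contributes at least $A_j\tau_j\min_{K_j^+}\ell_j$ to the component $i_j$. We choose $A_1,A_2,\dots$ successively so that this component is at least $2/\min_{l\le j}|T_l|$ on $T_j\times[p_j,p_{j+1}]$.

\step{2nd step: the support climbs the staircase.} Let $J\ge1$ be the last index with $|p_J|\le R_*$. Since $|\widehat a_\rho(t,p_J)|\le w$, we have $1/r>w\ge2/|T_j|$ for all $j\le J$. So $T_j$ contains at least $2/\delta-2$ complete time steps.

Suppose that, along a sequence $\delta\to0$, the support stays in $B(0,R_*)$ for $t^n\le1/2$. By Proposition \ref{moments} (b) and the continuity of $\nabla W$, $a^n-\widehat a_\rho(t^n,\cdot)$ tends to $0$ uniformly on $B(0,R_*)$ for these $n$. The CFL inequality is strict, so a node with positive mass keeps a positive mass. For small $\delta$ and $j\le J$, consider such a node within distance $h$ of $[p_j,p_{j+1}]$ at a time $t^n\in T_j$. It sends mass to its neighbour in the direction $e_{i_j}$.

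At most $1/\delta+1$ steps are needed to run along one segment. By induction on $j\le J$, the cell containing $p_{j+1}$ has positive mass at the end of $T_j$. For $j=J$ and small $\delta$, its center is outside $B(0,R_*)$. This is a contradiction.
\end{proof}

\end{document}
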